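\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Dimension-Free Concentration for Log-Concave Measures\\
in Terms of Centroid Bodies}
\author{Claude}
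\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be an even isotropic log-concave probability measure on
$\R^n$, with centroid bodies $Z_p(\mu)$. We prove that
\[
 \mu(S)\geq\tfrac12
 \quad\Longrightarrow\quad
 \mu\bigl(S+p^{1/2+o(1)}Z_p(\mu)\bigr)\geq1-e^{-p},
\]
uniformly in $\mu$ and $n$. Lata{\l}a and Wojtaszczyk conjectured that
an absolute constant suffices in front of $Z_p(\mu)$, and the
Kannan--Lov\'asz--Simonovits theorem gives the factor $Cp$.

The estimate follows from a comparison theorem: concentration with
respect to $Z_p(\mu)+\sqrt p\,B_2^n$ implies concentration with respect
to $Z_p(\mu)$ alone, at the cost of a factor
$\min\{p,\log n\}^{o(1)}$. The proof observes a low-rank modification
of the gradient of a nearly extremal function in Gaussian noise, and
applies displacement convexity to the posterior measures.
\end{abstract}

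\section{Introduction}

Let $\mu$ be an even log-concave probability measure on $\R^n$, and let
$X\sim\mu$. The logarithmic Laplace transform and the centroid bodies of
$\mu$ are given by
\[
 \Lambda(w)=\log\E e^{\ip{w}{X}},
 \qquad
 h_{Z_p(\mu)}(w)=\bigl(\E|\ip{w}{X}|^p\bigr)^{1/p},\quad p\geq1.
\]
The problem below is linearly invariant, so we always assume that $\mu$
is isotropic, that is, $\Cov(\mu)=\Id_n$. The letters $c,C$ denote
positive absolute constants.

The optimal concentration conjecture of Lata{\l}a and Wojtaszczyk
\cite{LW} predicts that
\begin{equation}\label{eq:CI}
 \mu(S)\geq\tfrac12
 \quad\Longrightarrow\quad
 \mu\bigl(S+\beta Z_p(\mu)\bigr)\geq1-e^{-p}
\end{equation}
for all Borel sets $S$ and all $p\geq2$, with an absolute constant
$\beta$. This would follow from their infimum convolution conjecture.
It says that, in every norm and at every level of probability,
Lipschitz functions concentrate as well as linear ones. They proved it
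for product measures and for the uniform measures on the balls of
$\ell_r^n$.

Several related problems were solved recently. Zhang \cite{Zhang}
proved the comparison of weak and strong moments, which concerns the
upper tails of seminorms. A dimension-free logarithmic Sobolev
inequality for subgaussian log-concave measures was obtained in
\cite{OpenAI}. The Kannan--Lov\'asz--Simonovits (KLS) conjecture was
proved in \cite{SongZhang,BKL,BK}; see \cite{MilmanKLS} for a short
argument. Thus every isotropic log-concave measure satisfies
\begin{equation}\label{eq:KLS}
 \Var f(X)\leq C\,\E|\nabla f(X)|^2.
\end{equation}
By the theorem of Gromov and V.~Milman \cite{GM}, it follows that
$\mu(S+CpB_2^n)\geq1-e^{-p}$. Since $B_2^n\subseteq Z_p(\mu)$ for
$p\geq2$, this gives \eqref{eq:CI} with $\beta=Cp$. We are not aware of
a better dimension-free bound for general measures and sets.

Write
\[
 \omega(t)=\exp\sqrt{\log t\,\log\log t},\qquad t\geq3.
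\]
We prove that \eqref{eq:CI} holds, in every dimension, with
\begin{equation}\label{eq:intro-main}
 \beta=\sqrt p\;\omega(p)^C=p^{1/2+o(1)}.
\end{equation}
This falls short of the conjecture, which remains open.

The factor $p$ obtained from \eqref{eq:KLS} is the product of two losses
of order $\sqrt p$. The Poincar\'e inequality produces the ball $pB_2^n$
instead of $\sqrt p\,B_2^n$, and the latter ball may still be
$\sqrt p$ times longer than $Z_p(\mu)$ in some directions, as happens
for the cube. We show that the second loss can be almost entirely
removed. More precisely, suppose that
\begin{equation}\label{eq:weak}
 \mu(S)\geq\tfrac12
 \quad\Longrightarrow\quad
 \mu\bigl(S+\alpha(Z_p(\mu)+\sqrt p\,B_2^n)\bigr)\geq1-e^{-p}
\end{equation}
for some $\alpha\geq1$ and all $p\geq2$. Then \eqref{eq:CI} holds for all
$p\geq2$ with
\begin{equation}\label{eq:intro-comparison}
 \beta=\alpha\,\omega(3+\log n)^C=\alpha\,(\log n)^{o(1)}.
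\end{equation}
Both \eqref{eq:intro-main} and \eqref{eq:intro-comparison} follow from
Theorem~\ref{thm:comparison}.

The proof is an induction on the Euclidean length of the gradients that
are allowed. Let $\nu\propto e^g\mu$ be a nearly extremal tilt. We
observe an approximation $\Theta(x)$ of the gradient of $g$ at
$x\sim\nu$, corrupted by Gaussian noise. The map $\Theta$ is built from a
smoothed Laplace transform, in such a way that the observation hardly
changes the logarithmic gradient of the measure. Extremality then forces
the observation to carry little information. Consequently, the gradient
of $g$ is nearly constant under the posterior, and the inductive
hypothesis applies to its fluctuation.

Decomposing a measure by Gaussian observations is the idea of Eldan's
stochastic localization \cite{Eldan}, in the information-theoretic form
of \cite{EAM}. Extremal measures and Gaussian observations are also
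combined in \cite{OpenAI}. The passage from concentration to an
infinitesimal inequality under convexity follows the principle of
E.~Milman \cite{MilmanConc}, implemented by transportation as in
\cite{OV}.

We use three further tools. By Klartag and E.~Milman
\cite[Lemma~2.3]{KM}, the bodies $\cB_p=\{\Lambda\leq p\}$ satisfy
\begin{equation}\label{eq:KM}
 cpZ_p(\mu)^\circ\subseteq\cB_p\subseteq CpZ_p(\mu)^\circ,
 \qquad\text{hence}\qquad
 cB_2^n\subseteq\cB_p\subseteq CpB_2^n,
\end{equation}
for $p\geq1$. Next, put $\ell=\log(en)$ and let $G$ be a standard
Gaussian vector. For every isotropic log-concave vector $Y$ and every
seminorm,
\begin{equation}\label{eq:Gauss}
 c\,\ell^{-1}\,\E\norm{G}\leq\E\norm{Y}\leq C\ell\,\E\norm{G}.
\end{equation}
This is a weak form of the comparison theorems of Bizeul and Klartag
\cite{BizeulKlartag} and of Eldan and Lehec \cite{EL}, combined with
\eqref{eq:KLS}. Finally, relative entropy satisfies
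\begin{equation}\label{eq:DV}
 \int f\,d\nu\leq H(\nu|\mu)+\log\int e^f\,d\mu.
\end{equation}

\section{Covering estimates and couplings}

For $p,R\geq1$, set
\[
 \cC(p,R)=\cB_p\cap\sqrt{Rp}\,B_2^n.
\]
When $p$ is understood, $h_R$ denotes the support function of
$\cC(p,R)$.

\begin{proposition}\label{prop:covering}
The body $\cB_p$ is covered by at most $e^p$ Euclidean balls of radius
$C\ell\sqrt p$ with centers in $\cB_p$. The body $p\cB_p^\circ$ is covered
by at most $e^{8p}$ Euclidean balls of radius $C\ell\sqrt p$.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_N\in\cB_p$ be $t\sqrt p$-separated, where
$N=\lfloor e^p\rfloor+1$. By Sudakov's inequality and \eqref{eq:Gauss},
\[
 ctp/\ell\leq\E\max_i|\ip{w_i}{X}|\leq\log(2Ne^p)\leq4p.
\]
Thus $t\leq C\ell$, which proves the first assertion.

Convexity of $\Lambda$ gives $p\cB_p^\circ\subseteq\{\Lambda^*\leq p\}$. It
is therefore enough to cover the points $z$ with $\Lambda^*(2z)\leq p$.
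We claim that every such $z$ is the barycenter of a log-concave measure
$\nu_z$ with
\begin{equation}\label{eq:nu-z}
 H(\nu_z|\mu)\leq3p,\qquad\Cov(\nu_z)\preceq C\Id_n.
\end{equation}
The point $z$ is interior to the support of $\mu$, so it is the
barycenter of a tilt $\mu_\xi\propto e^{\ip{\xi}{x}}\mu$. We have
$H(\mu_\xi|\mu)=\Lambda^*(z)\leq p$ and
\[
 H(\mu|\mu_\xi)=\Lambda(\xi)\leq\ip{\xi}{z}
 \leq\Lambda^*(2z)-\Lambda^*(z)\leq p.
\]
We use a determinant form of the tilted-covariance estimate of
Brazitikos and Pandis \cite[Proposition~3.1]{BP}. Let $\lambda_i$ be the
eigenvalues of $\Cov(\mu_\xi)$, and project both measures onto the span
of the eigenvectors with $\lambda_i>C_1$, of dimension $d$. The marginal
of $\mu$ has differential entropy at most $\frac d2\log(2\pi e)$. By the
slicing theorem \cite{KL}, the marginal of $\mu_\xi$ has density at most
$C^d\prod_{\lambda_i>C_1}\lambda_i^{-1/2}$. Relative entropy decreases
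under projections, so, for a suitable absolute $C_1$,
\begin{equation}\label{eq:det}
 \sum_i\log_+(\lambda_i/C_1)\leq2H(\mu|\mu_\xi)\leq2p.
\end{equation}

Choose a $C^1$ function $\varphi$ vanishing on $[0,C_1]$, with
$0\leq\varphi'(t)\leq1/t$ everywhere and $\varphi'(t)=1/t$ for
$t\geq2C_1$. Let $\nu_z$ minimize
$H(\nu|\mu)+\Tr\varphi(\Cov\nu)$ among measures with barycenter $z$.
The minimum is attained, because the functional is lower semicontinuous
and controls second moments. By \eqref{eq:det}, it is at most $3p$.

Put $Q=\varphi'(\Cov\nu_z)\succeq0$. Differentiating along segments and
using the convexity of entropy, we see that $\nu_z$ also minimizes
$H(\nu|\mu)+\int\ip{Q(x-z)}{x-z}\,d\nu$ under the same constraint. Hence
it is a linear tilt of $e^{-\ip{Qx}{x}}\mu$. Suppose that $\Cov\nu_z$ has
an eigenvalue $t\geq2C_1$. The corresponding one-dimensional marginal is
then $(2/t)$-strongly log-concave, so its variance is at most $t/2$, a
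contradiction. This proves \eqref{eq:nu-z}.

Now let $z_1,\dots,z_N$ be $t\sqrt p$-separated points of this kind, with
$N=\lfloor e^{8p}\rfloor+1$, and consider the seminorm
\[
 \Xi(x)=\max_{i\neq j}\frac{|\ip{x}{z_i-z_j}|}{|z_i-z_j|}.
\]
By \eqref{eq:Gauss} and \eqref{eq:nu-z},
$\int\Xi(x-z_i)\,d\nu_{z_i}\leq C\ell\sqrt p$. If $t$ is a large multiple
of $\ell$, the disjoint sets $S_i=\{\Xi(x-z_i)<t\sqrt p/2\}$ satisfy
$\nu_{z_i}(S_i)\geq\frac12$. Therefore
$3p\geq\frac12\log(1/\mu(S_i))-\log2$. This gives $N\leq4e^{6p}$, which
is false.
\end{proof}

Fix $r\geq\max\{3,\min\{p,\ell\}\}$, and define a norm by
\[
 \norm{z}=h_1(z)+\frac{\sqrt p}{r}\,|z|.
\]
Its dual norm $\norm{\cdot}_*$ is at most $1$ on $\cC(p,1)$. Since
$h_1(z)\leq\sqrt p\,|z|$, both norms are within distance $1+r$ of a
Euclidean norm. Pisier's estimate for the Gaussian projection
\cite[Chapter~2]{Pisier} thus gives, for $F:\R^n\to\R^n$ and
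$U=\E[F(G)G^T]$,
\begin{equation}\label{eq:Pisier}
 \bigl(\E\norm{UG}_*^2\bigr)^{1/2}
 \leq C\log r\,\bigl(\E\norm{F(G)}_*^2\bigr)^{1/2}.
\end{equation}
We write $\norm{\cdot}_{S_1}$ for the trace norm of a matrix.

\begin{proposition}\label{prop:norm}
If $y,y'\sim\mu$ are coupled in an arbitrary way, then
\begin{equation}\label{eq:pair}
 \bigl(\E\norm{y-y'}^2\bigr)^{1/2}
 \leq Cp+C\bigl(\E h_1(y-y')^2\bigr)^{1/2}.
\end{equation}
If $\norm{T}_\op\leq1$ and $\norm{T}_{S_1}\leq p$, then
\begin{equation}\label{eq:width}
 \bigl(\E\norm{TG}_*^2\bigr)^{1/2}\leq C\log^2r.
\end{equation}
\end{proposition}

\begin{proof}
If $r\geq p$, then \eqref{eq:pair} follows from $|z|\leq Ch_1(z)$. Assume
that $r\geq\ell$. Since
$\{h_1\leq p\}\subseteq p\cB_p^\circ+\sqrt p\,B_2^n$,
Proposition~\ref{prop:covering} provides a $C\ell\sqrt p$-net
$\mathcal N$ of this set with $|\mathcal N|\leq e^{8p}$. Let
$\Xi(x)=\max|\ip{x}{a}|/|a|$, where $a$ runs over the nonzero points of
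$\mathcal N$. Approximating $pz/h_1(z)$ by a point of the net gives
\[
 |z|\leq\Xi(z)+C\ell\,h_1(z)/\sqrt p.
\]
By \eqref{eq:Gauss} and Borell's lemma,
$(\E\,\Xi(X)^2)^{1/2}\leq C\ell\sqrt p$. This proves \eqref{eq:pair}.

For \eqref{eq:width}, we bound $\E\ip{TG}{D}$ for an arbitrary $D=D(G)$
with $\E\norm{D}^2\leq1$. Let $\E[DG^T]=\sum_js_ju_jv_j^T$ be a singular
value decomposition, with $s_j$ decreasing. Since
$\sum s_j^2\leq\E|D|^2\leq r^2/p$, we have $s_j\leq r/\sqrt{pj}$.

Fix $j\leq p$. Let $E$ be the span of $u_1,\dots,u_j$, and let $h$ be the
support function of $\cC(j,1)\cap E$. The marginal $\lambda$ of the law
of $X+G$ on $E$ has logarithmic Laplace transform $\Lambda+|\cdot|^2/2$.
By \eqref{eq:KM}, $h\geq cj\norm{\cdot}_{Z_j(\lambda)}$. Paouris' volume
estimate \cite{Paouris} says that $|Z_j(\lambda)|^{1/j}\leq C$, and
integration in polar coordinates yields
\[
 \E h(G_E)\geq cj,\qquad G_E=\sum_{i\leq j}\ip{G}{v_i}u_i.
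\]
Apply \eqref{eq:Pisier} to $F(G)=\nabla h(G_E)\in\cC(p,1)$. The numbers
$\ip{Uv_i}{u_i}$, $i\leq j$, are nonnegative by the convexity of $h$,
and their sum is $\E h(G_E)$. Hence
\[
 cjs_j\leq\sum_{i\leq j}s_i\ip{Uv_i}{u_i}=\E\ip{UG}{D}\leq C\log r.
\]
Von Neumann's trace inequality now gives
\[
 \E\ip{TG}{D}
 \leq\sum_{j\leq p}\min\Bigl\{\frac{r}{\sqrt{pj}},\frac{C\log r}{j}\Bigr\}
 +p\,s_{\lfloor p\rfloor}
 \leq C\log^2r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coupling}
Let $h$ be a norm and let $q\geq1$. Assume that
$\log\E e^{(f(X)-\E f(X))/K}\leq q$ for every $f$ that is $1$-Lipschitz
with respect to $h$. Let $\nu=\varrho\mu$ be a probability measure with
finite second moment, with $\nabla\log\varrho$ bounded and continuous.
Then there is a coupling of $x\sim\nu$ and $y\sim\mu$ for which $D=x-y$
satisfies
\begin{align}
 H(\nu|\mu)&\leq\E\ip{\nabla\log\varrho(x)}{D},\label{eq:HWI}\\
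 \E h(D)&\leq K\bigl(H(\nu|\mu)+q\bigr),\label{eq:L1}\\
 \bigl(\E h(D)^2\bigr)^{1/2}
 &\leq K\Bigl(5q+\bigl(\E\log_+^2\varrho(x)\bigr)^{1/2}\Bigr).\label{eq:L2}
\end{align}
\end{proposition}

\begin{proof}
For a smooth, uniformly convex cost $c(x-y)$, the entropy relative to a
log-concave measure is convex along the displacement interpolation of
the optimal coupling; see \cite{CGH}. Approximate $h$ by such costs. By
stability of optimal couplings and lower semicontinuity of entropy, we
obtain an $h$-optimal coupling for which the law $\nu_t$ of $x-tD$
satisfies $H(\nu_t|\mu)\leq(1-t)H(\nu|\mu)$. By \eqref{eq:DV},
$\E\log\varrho(x-tD)\leq H(\nu_t|\mu)$, with equality at $t=0$.
Differentiation at $t=0$ gives \eqref{eq:HWI}.

By Kantorovich duality, $h(D)=f(x)-f(y)$ almost surely, for some
$1$-Lipschitz $f$ with $\E f(X)=0$. Thus \eqref{eq:L1} follows from
\eqref{eq:DV}. Each of the variables
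\[
 f(x)/K-\log\varrho(x)-q,\qquad -f(y)/K-q
\]
has exponential moment at most $1$, so its positive part has $L_2$-norm
at most $\sqrt2$. This gives \eqref{eq:L2}.
\end{proof}

\section{Smoothed Laplace transforms and low-rank maps}

We first approximate the identity on $\cB_p$ by a map whose derivative
has small trace norm.

\begin{proposition}\label{prop:pi}
For every $R\geq1$ there is a $C^2$ map $\pi:\R^n\to\R^n$ such that, for
all $w,w'\in\R^n$,
\begin{gather*}
 |\pi(w)-w|^2\leq CR\,\Lambda(w),\qquad
 \norm{\nabla\pi(w)}_\op\leq C,\\
 \norm{\nabla\pi(w)}_{S_1}\leq C\frac{|w|^2}{R^2},\qquad
 \norm{\nabla\pi(w)-\nabla\pi(w')}_\HS\leq C\frac{|w-w'|}{R}.
\end{gather*}
\end{proposition}

\begin{proof}
Let $Y=X+G$, with $X$ and $G$ independent, and define
\[
 \Phi(\theta)=\log\int e^{\ip{\theta}{x}-|x|^2/2}\,d\mu(x),
 \qquad
 \Psi(v)=\E\bigl[\Phi(Y+v)-\Phi(Y)\bigr].
\]
The law of $Y$ has density $e^\Phi$ with respect to Gaussian measure.
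Hence $\E e^{\Phi(Y+v)-\Phi(Y)}=e^{\Lambda(v)}$, and $\Psi\leq\Lambda$ by
Jensen's inequality. The gradient and the Hessian of $\Phi$ at $\theta$
are the mean and the covariance of $X$ given $Y=\theta$. This conditional
law is $1$-strongly log-concave. Thus $0\preceq\nabla^2\Psi\preceq\Id_n$
and $\nabla\Psi(0)=\E X=0$, so
\begin{equation}\label{eq:grad-Psi}
 |\nabla\Psi|^2\leq2\Psi\leq2\Lambda.
\end{equation}

Let $\bar x$ be a centered $1$-strongly log-concave vector, and let $Q$
be symmetric. The Poincar\'e inequality gives
$\Var\ip{Q\bar x}{\bar x}\leq4\norm{Q}_\HS^2$, and therefore
$|\E\ip{Q\bar x}{\bar x}\ip{v}{\bar x}|\leq2\norm{Q}_\HS|v|$. It follows
that $\nabla^2\Phi$ and $\nabla^2\Psi$ are $2$-Lipschitz for the
Hilbert--Schmidt norm.

Put $\Sigma=\nabla^2\Psi(0)$. For a unit vector $v$, the variance
decomposition and \eqref{eq:KLS}, applied to $Y$, give
\[
 1=\ip{\Sigma v}{v}+\Var\ip{\nabla\Phi(Y)}{v}
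 \leq\ip{\Sigma v}{v}+C\,\E|\nabla^2\Phi(Y)v|^2
 \leq C\ip{\Sigma v}{v}.
\]
Thus $\Sigma\succeq c\Id_n$. Define
\[
 m(w)=w-R\,\Sigma^{-1}\nabla\Psi(w/R),
 \qquad
 \nabla m(w)=\Sigma^{-1}\bigl(\Sigma-\nabla^2\Psi(w/R)\bigr).
\]
The map $m$ is $C$-Lipschitz and vanishes at the origin. Its derivative
vanishes at the origin and is $(C/R)$-Lipschitz for the Hilbert--Schmidt
norm. By \eqref{eq:grad-Psi},
$|m(w)-w|^2\leq CR^2\Lambda(w/R)\leq CR\Lambda(w)$. All the assertions
follow for $\pi=m\circ m$, since
$\norm{UV}_{S_1}\leq\norm{U}_\HS\norm{V}_\HS$.
\end{proof}

The next proposition constructs the quantity to be observed. Let
$p,R,K\geq1$ and $1\leq A\leq\Gamma$, with $\Gamma$ larger than an
absolute constant, and set
\begin{equation}\label{eq:parameters}
 M=\Gamma^{11},\qquad q=Mp,\qquad
 \delta=\frac1{\log^2M},\qquad
 s=\frac{M}{\delta^3R},\qquad b=\frac{16AR}{MK}.
\end{equation}
Note that $\delta^{-3}\leq\Gamma$. We consider $C^2$ functions $g$ for
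which $w=K\nabla g$ satisfies
\begin{equation}\label{eq:g}
 w(x)\in\cC(p,AR),\qquad\norm{\nabla w(x)}_\op\leq b,
 \qquad x\in\R^n.
\end{equation}

\begin{proposition}\label{prop:Theta}
Under \eqref{eq:g}, there is a $C^1$ map $\Theta:\R^n\to\R^n$ with
\[
 |\Theta-w|\leq C\sqrt{Rp},\qquad\norm{\nabla\Theta}_\op\leq Cb,
\]
such that $\eta=\sqrt s\,\nabla\Theta(x)^TG$ satisfies, for all fixed
$x,z\in\R^n$,
\begin{equation}\label{eq:eta}
 \bigl(\E\norm{\eta}_*^2\bigr)^{1/2}\leq\frac{C\log^2r}{\Gamma^3K},
 \qquad
 \bigl(\E\ip{\eta}{z}^2\bigr)^{1/2}\leq\frac{C\,h_1(z)}{\Gamma^3K}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi$ be given by Proposition~\ref{prop:pi}. Put
$P(u)=\nabla\pi(u)^T$ and $\sigma=\Gamma^3K\sqrt s$. For
$u\in\cC(p,AR)$, the choice of parameters gives
\begin{equation}\label{eq:sizes}
 \sqrt s\,b\leq\frac{C\sqrt R}{\Gamma^4K},\qquad
 \sigma b\leq\frac{C\sqrt R}{\Gamma},\qquad
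 \norm{P(u)}_{S_1}+\norm{P(u)}_\HS^2\leq\frac{C\Gamma p}{R}.
\end{equation}
We average $w$ along the directions to which $\pi$ is sensitive. For
fixed $x$, the map
\[
 u\longmapsto\E\,w\bigl(x+\sigma P(u)G\bigr)
\]
takes values in $\cC(p,AR)$. Its derivative $J$ satisfies
$\norm{J}_\op\leq C\sigma b/R\leq C/(\Gamma\sqrt R)\leq\frac12$. Hence it
has a unique fixed point $u(x)$. By the implicit function theorem, $u$
is $C^1$ and
\[
 \nabla u=(\Id_n-J)^{-1}\bar H,
 \qquad
 \bar H=\E\,\nabla w\bigl(x+\sigma P(u(x))G\bigr).
\]
Set $\Theta=\pi\circ u$, so that $\norm{\nabla\Theta}_\op\leq Cb$.

Fix $x$, write $P=P(u(x))$, and let $F(G)=w(x+\sigma PG)-w(x)$. Then
$F\in2\cB_p$, and \eqref{eq:sizes} gives
\[
 \E|F|^2\leq\sigma^2b^2\norm{P}_\HS^2\leq p.
\]
In particular, $|u(x)-w(x)|\leq\sqrt p$. Together with
$|\pi(u)-u|^2\leq CRp$, this proves the bound on $\Theta-w$. Moreover,
$\norm{F}_*\leq2+|F|/\sqrt p$ and
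$|\ip{F}{z}|\leq(2+|F|/\sqrt p)\,h_1(z)$.

The matrix $\bar H$ is symmetric because $w$ is a gradient. Gaussian
integration by parts gives $U:=\E[F(G)G^T]=\sigma\bar HP$. Therefore
\[
 \eta=\sqrt s\,\bar H(\Id_n-J^T)^{-1}PG=\frac{UG}{\Gamma^3K}+TG,
 \qquad
 T=\sqrt s\,\bar HJ^T(\Id_n-J^T)^{-1}P.
\]
The first term satisfies \eqref{eq:eta}, by \eqref{eq:Pisier} and by
$\E\ip{UG}{z}^2\leq\E\ip{F}{z}^2$. For the second term,
\eqref{eq:sizes} gives
\[
 \norm{T}_\op\leq\frac{C}{\Gamma^5K},\qquad
 \norm{T}_{S_1}\leq\frac{Cp}{\Gamma^4K},
\]
and we apply \eqref{eq:width} and $|z|\leq Ch_1(z)$.
\end{proof}

\section{The comparison estimate}

For a Lipschitz function $f$, write
\[
 \mathcal L(f)=\log\E e^{f(X)-\E f(X)}.
\]
By Jensen's inequality, $\mathcal L(tf)\leq t\mathcal L(f)$ for
$0\leq t\leq1$. Conditions on the gradient of a Lipschitz function are
understood almost everywhere.

\begin{theorem}\label{thm:comparison}
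Let $p_0,\alpha\geq1$ and $r=\max\{3,\min\{p_0,\log(en)\}\}$. Assume
that, for every $p\in[1,p_0]$,
\begin{equation}\label{eq:hypothesis}
 \alpha\nabla f\in\cB_p\cap\sqrt p\,B_2^n
 \quad\Longrightarrow\quad\mathcal L(f)\leq p.
\end{equation}
Then, for every $p\in[1,p_0]$,
\[
 \alpha\,\omega(r)^C\,\nabla f\in\cB_p
 \quad\Longrightarrow\quad\mathcal L(f)\leq p.
\]
\end{theorem}

\begin{proof}
Denote by $\sP(R,M,K)$ the statement that
\[
 K\nabla f\in\cC(p,R)\quad\Longrightarrow\quad\mathcal L(f)\leq Mp
 \qquad\text{for every }p\in[1,p_0].
\]
The hypothesis is $\sP(1,1,\alpha)$. Let $A$ be the least power of two
that is at least $C_2\,\omega(r)$, where $C_2$ is a large absolute
constant. In particular, $A/\log^2r$ is as large as we need. Put
$M_0=A^{11}$. We will prove that, for $R,K'\geq1$,
\begin{equation}\label{eq:step}
 \sP(R,M_0,K')\quad\Longrightarrow\quad\sP(AR,M_0,C_3K'\log A),
\end{equation}
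with another large absolute constant $C_3$.

\medskip\noindent\emph{Choice of an extremal level.}
Suppose that \eqref{eq:step} fails. Set $K_0=C_3K'\log A$,
$M_i=2^iM_0$ and $K_{i+1}=(1-1/\log^2M_i)K_i$. Since $M_0$ is large,
$K_i\geq K_0/2\geq2$ for all $i$.

The statement $\sP(AR,M,2)$ holds whenever $M\geq6n$. Indeed, let
$\mathcal N$ be a $\frac12$-net of $\cB_p$ in its own norm, with at most
$5^n$ points. If $2\nabla f\in\cB_p$, then
$|f(x)-f(0)|\leq\max_{a\in\mathcal N}\ip{a}{x}$, and so
$\mathcal L(f)\leq2(n\log5+p)$.

Consequently, there are $M=M_i$ and $K=K_i\geq K_0/2$ such that, with
$\delta=1/\log^2M$,
\begin{equation}\label{eq:extremal}
 \sP(AR,M,K)\text{ fails},
 \qquad
 \sP(AR,2M,(1-\delta)K)\text{ holds}.
\end{equation}
The number $M$ may depend on $n$, but the estimates below are uniform in
$M\geq M_0$. We use the notation \eqref{eq:parameters}, with
$\Gamma=M^{1/11}\geq A$.

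We claim that if $p\in[1,p_0]$, $R\leq CAp$ and $g$ satisfies
\eqref{eq:g}, then
\begin{equation}\label{eq:doubling}
 \mathcal L(g)-2\mathcal L(g/2)\leq C\frac{K'}{K}\,q+C.
\end{equation}

\medskip\noindent\emph{The Gaussian observation.}
Assume that $\E g(X)=0$, and let $\nu=\varrho\mu$ be the probability
measure with $\varrho\propto e^g$. Under a probability $\Pp$, let
$x\sim\nu$ and $G$ be independent, and put
\[
 W=\sqrt s\,\Theta(x)+G,
\]
where $\Theta$ is given by Proposition~\ref{prop:Theta}. The law of $x$
given $W$ is $\nu_W=\varrho_W\mu$, where $\varrho_W$ is proportional to
$\exp(g-|W-\sqrt s\,\Theta|^2/2)$. At the sampled point,
\begin{equation}\label{eq:score}
 \nabla\log\varrho_W(x)=\frac{w(x)}{K}+\eta.
\end{equation}

By \eqref{eq:extremal},
$\E\varrho(x)^\delta\leq\E e^{(1+\delta)g(X)}\leq e^{2q}$. Hence
$\log_+\varrho(x)$ has $L_2$-norm at most $Cq/\delta$. By Jensen's
inequality,
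\[
 \log\frac{\varrho_W(x)}{\varrho(x)}
 \leq\int\Bigl(\sqrt s\,\ip{G}{\Theta(x)-\Theta(x')}
 +\frac s2|\Theta(x)-\Theta(x')|^2\Bigr)\,d\nu(x').
\]
Since $s|\Theta|^2\leq CsARp=CAq/\delta^3$, we obtain
\begin{equation}\label{eq:log-density}
 \bigl(\E\log_+^2\varrho_W(x)\bigr)^{1/2}\leq C\Gamma^2q.
\end{equation}

We next record why $\eta$ is negligible. Let $\Pp'$ be any law of
$(x,G,y)$ such that $y\sim\mu$ and such that the law of $(x,G)$ has a
density $\kappa\leq C$ with respect to $\Pp$. Then $D=x-y$ satisfies
\begin{equation}\label{eq:negligible}
 |\E'\ip{\eta}{D}|
 \leq\frac{C\log^2r}{\Gamma^3K}
 \Bigl(p+\bigl(\E'h_1(D)^2\bigr)^{1/2}\Bigr).
\end{equation}
To see this, put $d(x)=\E'[D|x]$, and let $y'$ be a conditionally
independent copy of $y$ given $x$. Jensen's inequality and
\eqref{eq:pair} give
\[
 \bigl(\E'\norm{D-d}^2\bigr)^{1/2}
 \leq\bigl(\E'\norm{y-y'}^2\bigr)^{1/2}
 \leq Cp+C\bigl(\E'h_1(D)^2\bigr)^{1/2}.
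\]
The first estimate in \eqref{eq:eta} therefore bounds
$\E'\ip{\eta}{D-d}$ as required. For fixed $x$, the second estimate gives
\[
 \bigl|\E_G[\kappa\ip{\eta}{d(x)}]\bigr|
 \leq\frac{C}{\Gamma^3K}\,(\E_G\kappa)^{1/2}\,h_1(d(x)).
\]
Integration in $x$ and Cauchy--Schwarz complete the proof of
\eqref{eq:negligible}.

\medskip\noindent\emph{The observation carries little information.}
Let
\[
 \cH=\E H(\nu_W|\mu)=H(\nu|\mu)+I(x;W),
\]
where $I$ denotes mutual information. This is finite by
\eqref{eq:log-density}. Couple each $\nu_W$ with $\mu$, measurably in
$W$, by applying Proposition~\ref{prop:coupling} to $h_{AR}$ and the
second statement in \eqref{eq:extremal}. By \eqref{eq:L2} and
\eqref{eq:log-density}, the $L_2$-norm of $h_1(D)\leq h_{AR}(D)$ is at
most $CK\Gamma^2q$. Thus \eqref{eq:negligible} gives
$\E\ip{\eta}{D}\leq q$. From \eqref{eq:HWI}, \eqref{eq:score} and
\eqref{eq:L1}, we obtain
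\[
 \cH\leq\frac1K\,\E h_{AR}(D)+q\leq(1-\delta)(\cH+2q)+q.
\]
Hence $I(x;W)\leq\cH\leq3q/\delta$.

By the formula of Guo, Shamai and Verd\'u \cite{GSV}, $2I(x;W)$ is the
integral, over signal-to-noise ratios in $[0,s]$, of the least
mean-square error in estimating $\Theta(x)$. That error is
non-increasing. With $\bar\Theta=\E[\Theta(x)|W]$, it follows that
\begin{equation}\label{eq:mmse}
 \E|\Theta(x)-\bar\Theta|^2\leq\frac{2I(x;W)}{s}\leq6\delta^2Rp.
\end{equation}

\medskip\noindent\emph{Use of the inductive hypothesis.}
Define
\[
 \chi=\exp\Bigl(-\sqrt{1+|\Theta(x)-\bar\Theta|^2/(\delta^2Rp)}\,\Bigr),
 \qquad
 d\Pp'=\frac{\chi}{\E\chi}\,d\Pp.
\]
By \eqref{eq:mmse}, $\E\chi\geq e^{-\sqrt7}$, so $\Pp'\leq C\Pp$. Under
$\Pp'$, the law $\nu_W'$ of $x$ given $W$ has density
$\varrho_W'=\varrho_W\chi/\E[\chi|W]$. Since
$\E'[1/\E[\chi|W]]=1/\E\chi\leq C$, the bound \eqref{eq:log-density}
also holds for $\varrho_W'$ under $\Pp'$.

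Put $\cH'=\E'H(\nu_W'|\mu)$. Couple each $\nu_W'$ with $\mu$ by applying
Proposition~\ref{prop:coupling} to $h_R$ and $\sP(R,M_0,K')$. The new
displacement $D=x-y$ satisfies
\begin{equation}\label{eq:second-coupling}
 \E'h_R(D)\leq K'(\cH'+q),
 \qquad
 \bigl(\E'h_R(D)^2\bigr)^{1/2}\leq CK'\Gamma^2q.
\end{equation}
Let $a=\E[w(x)|W]\in\cC(p,AR)$. By \eqref{eq:HWI},
\[
 \cH'\leq\frac1K\E'\ip{a}{D}+\frac1K\E'\ip{w-a}{D}
 +\E'\ip{\eta}{D}+\E'\ip{\nabla_x\log\chi}{D}.
\]
We estimate the four terms in turn.

Given $W$, the vector $y$ has law $\mu$ and is centered. Hence
\eqref{eq:DV} gives $\E'\ip{a}{D}=\E'\ip{a}{x}\leq\cH'+p$.

We always have $w-a\in2\cB_p$ and
$|w-a|\leq|\Theta-\bar\Theta|+C\sqrt{Rp}$. Thus $w-a\in C\,\cC(p,R)$ on
the event $|\Theta-\bar\Theta|\leq\sqrt{Rp}$. The complement has
$\Pp'$-probability at most $Ce^{-1/\delta}$, and there we use
$w-a\in2\sqrt A\,\cC(p,R)$. Since $1/\delta=\log^2M$,
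\eqref{eq:second-coupling} gives
\[
 \E'\ip{w-a}{D}
 \leq CK'(\cH'+q)+C\sqrt A\,e^{-1/(2\delta)}K'\Gamma^2q
 \leq CK'(\cH'+q).
\]

By \eqref{eq:negligible} and \eqref{eq:second-coupling}, the third term
is at most $K'q/K$. Finally, the assumption $R\leq CAp$ gives
\[
 |\nabla_x\log\chi|\leq\frac{Cb}{\delta\sqrt{Rp}}\leq\frac1K,
\]
and $|D|\leq Ch_R(D)$. Altogether, $\cH'\leq C(K'/K)(\cH'+q)$. As $C_3$
is large, this implies $\cH'\leq C(K'/K)q$.

Let $\nu'$ be the law of $x$ under $\Pp'$. Then $\nu'\leq C\nu$, and
$H(\nu'|\mu)\leq\cH'$ by convexity. We have
\[
 0\leq H(\nu'|\mu)=H(\nu'|\nu)+\E'g(x)-\mathcal L(g),
 \qquad
 \tfrac12\E'g(x)\leq H(\nu'|\mu)+\mathcal L(g/2).
\]
Hence $\mathcal L(g)\leq C+2\cH'+2\mathcal L(g/2)$, which proves
\eqref{eq:doubling}.

\medskip\noindent\emph{Proof of \eqref{eq:step}.}
By \eqref{eq:extremal}, there are $p\in[1,p_0]$ and $f$ with
$K\nabla f\in\cC(p,AR)$ and $\mathcal L(f)>q=Mp$. Necessarily
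$R\leq Cp$. Otherwise \eqref{eq:KM} would give $\cC(p,R)=\cC(p,AR)$,
contradicting $\sP(R,M_0,K')$.

Apply the regularization of Lasry and Lions \cite{LL},
\[
 x\longmapsto\sup_z\inf_y
 \Bigl(f(y)+\frac{|z-y|^2}{4t}-\frac{|x-z|^2}{2t}\Bigr),
 \qquad t=\frac{MK^2}{16AR}.
\]
The resulting function has a $(1/t)$-Lipschitz gradient and differs
from $f$ by at most $t\sup|\nabla f|^2\leq q/16$. It is still
$(1/K)$-Lipschitz for $h_{AR}$, since this property is preserved by
translations, suprema and infima. After mollification, we obtain $g$
satisfying \eqref{eq:g}, with $|f-g|\leq q/8$. In particular,
$\mathcal L(g)\geq3q/4$.

Let $\lambda_0$ be the smallest number of the form $2^{-j}$ with
$\lambda_0\geq1/A$ and $\lambda_0p\geq1$. Then
\[
 \lambda_0\,\cC(p,AR)\subseteq C\,\cC(\lambda_0p,R).
\]
Indeed, this follows from the convexity of $\Lambda$ if $\lambda_0=1/A$,
and from convexity and \eqref{eq:KM} if $\lambda_0p<2$. Therefore
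$\sP(R,M_0,K')$ gives $\mathcal L(\lambda_0g)\leq C(K'/K)\lambda_0q$.

For every dyadic $\lambda\in(\lambda_0,1]$, the function $\lambda g$
satisfies \eqref{eq:g} at the level $\lambda p$, and $R\leq CA\lambda p$.
By \eqref{eq:doubling},
\[
 \frac{\mathcal L(\lambda g)}{\lambda}
 -\frac{\mathcal L(\lambda g/2)}{\lambda/2}
 \leq C\frac{K'}{K}q+\frac C\lambda.
\]
Summing over $\lambda$, we obtain
\[
 \mathcal L(g)\leq C\frac{K'\log A}{K}\,q+Cp
 \leq\Bigl(\frac{C}{C_3}+\frac CM\Bigr)q<\frac{3q}{4}.
\]
This contradiction proves \eqref{eq:step}.

\medskip\noindent\emph{Conclusion.}
By \eqref{eq:KM} if $p_0\leq\ell$, and by
Proposition~\ref{prop:covering} otherwise, there is $R\leq Cr^2$ such
that, for every $p\in[1,p_0]$,
\[
 \cB_p\subseteq\mathcal N+2\,\cC(p,R),
 \qquad\mathcal N\subseteq\cB_p,\qquad|\mathcal N|\leq e^p.
\]
Applying \eqref{eq:step} at most $1+\log R/\log A$ times, we obtain
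$\sP(R,M_0,K)$ with
\[
 KM_0\leq\alpha\,A^{11}(C_3\log A)^{1+\log R/\log A}
 \leq\alpha\,\omega(r)^C.
\]
Let $\Xi(x)=\max_{a\in\mathcal N}|\ip{a}{x}|$, so that
$\E e^{\Xi(X)}\leq e^{4p}$. If $\nabla f\in\cB_p$, then
\[
 f(x)-f(y)\leq\Xi(x)+\Xi(y)+2h_R(x-y).
\]
By Kantorovich duality and \eqref{eq:DV}, every $\nu$ of finite relative
entropy satisfies
\[
 \int f\,d\nu-\int f\,d\mu
 \leq H(\nu|\mu)+8p+2K\bigl(H(\nu|\mu)+M_0p\bigr)
 \leq10KM_0\bigl(H(\nu|\mu)+p\bigr).
\]
Optimizing over $\nu$ gives $\mathcal L(f/(10KM_0))\leq p$.
\end{proof}

\section{The concentration estimate}

\begin{theorem}\label{thm:main}
Let $\mu$ be an even isotropic log-concave probability measure on
$\R^n$, and let $p\geq3$. Every Borel set $S$ with $\mu(S)\geq\frac12$
satisfies
\[
 \mu\bigl(S+\sqrt p\;\omega(p)^C\,Z_p(\mu)\bigr)\geq1-e^{-p}.
\]
Moreover, if \eqref{eq:weak} holds for all $p\geq2$, then \eqref{eq:CI}
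holds for all $p\geq2$ with $\beta=\alpha\,\omega(3+\log n)^C$.
\end{theorem}

\begin{proof}
By \eqref{eq:KLS} and \cite{GM}, $\mathcal L(f)\leq1$ whenever
$|\nabla f|\leq c$. Thus \eqref{eq:hypothesis} holds with $p_0=p$ and
$\alpha=C\sqrt p$. By Theorem~\ref{thm:comparison}, there is
$K\leq\sqrt p\,\omega(p)^C$ such that $\mathcal L(f/K)\leq p$ whenever
$\nabla f\in\cB_p$. Apply this to $f$ and $-f$, where
\[
 f(x)=\inf_{y\in S}h_{\cB_p}(x-y).
\]
Since $f$ vanishes on $S$, the bound for $-f$ gives
$\E f(X)\leq K(p+\log2)$. Markov's inequality then gives
$\mu(f\geq4Kp)\leq e^{-p}$. By \eqref{eq:KM},
$\{f<4Kp\}\subseteq S+CKZ_p(\mu)$, and the first assertion follows.

Now assume \eqref{eq:weak}, and let $\nabla f\in\cC(p,1)$. For
$u\geq\max\{p,2\}$ we have $\nabla f\in\cC(u,1)$. By \eqref{eq:KM} and
\eqref{eq:weak}, $f(X)$ is within $C\alpha u$ of its median with
probability at least $1-2e^{-u}$. Integration of this tail bound gives
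\eqref{eq:hypothesis} for every $p_0$, with $C\alpha$ in place of
$\alpha$. Theorem~\ref{thm:comparison} and the preceding argument
complete the proof.
\end{proof}

\begin{remark}[The functional form]
The Laplace estimate in the last proof and \eqref{eq:KM} show that, for
every $C^1$ function $f$ and every $p\geq3$,
\[
 \bigl(\E|f(X)-\E f(X)|^p\bigr)^{1/p}
 \leq\sqrt p\;\omega(p)^C\,
 \sup_{x\in\R^n}\bigl(\E|\ip{\nabla f(x)}{X}|^p\bigr)^{1/p}.
\]
This inequality is linearly invariant, so it holds for every symmetric
log-concave vector. No convexity of $f$ is required.
\end{remark}

\begin{remark}[What remains of the conjecture]
The factor $\sqrt p$ enters only when \eqref{eq:hypothesis} is deduced
from the Poincar\'e inequality. That deduction uses the Euclidean bound
on $\nabla f$ and discards the bound on $\Lambda(\nabla f)$. Up to a
factor $(\log n)^{o(1)}$, the conjectured inequality \eqref{eq:CI} is
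therefore equivalent to \eqref{eq:weak} with an absolute constant
$\alpha$. We do not prove the latter inequality.
\end{remark}

\end{document}
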